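\documentclass[11pt, letterpaper]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\G}{\mathbb{G}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\numberwithin{equation}{section}

\begin{document}

\title[Commensurators of normal subgroups via random walks]{Commensurators of normal subgroups of lattices via random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fisher, Mj and van Limbeek proved that an infinite normal subgroup of an irreducible lattice in a semisimple group has finite index, and is arithmetic, as soon as its commensurator is dense. We give a short proof. Finiteness of the index comes from a packing argument and an elementary estimate for a random walk, with no use of arithmeticity, the normal subgroup theorem or cohomology.
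\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Main result}\label{sec:mainthm}
Let $G=\prod_{i\in I}G_i$ be a finite product of groups $G_i=\G_i(k_i)$, where $k_i$ is a local field of characteristic zero and $\G_i$ is a connected, almost $k_i$-simple algebraic group. We follow the convention of \cite{FMvL} that no $G_i$ is compact (see Remark \ref{rem:compact}). The \emph{commensurator} of a subgroup $\Gamma\subseteq G$ consists of the elements $g\in G$ for which $\Gamma\cap g\Gamma g^{-1}$ has finite index in both $\Gamma$ and $g\Gamma g^{-1}$. A large commensurator forces a lattice to be arithmetic, a term that here includes $S$-arithmetic:

\begin{thm}[{Margulis \cite[Chapter IX]{margulis}}]\label{thm:margulis}
An irreducible lattice in $G$ whose commensurator is dense in $G$ is arithmetic.
\end{thm}

Greenberg, for real hyperbolic spaces, and later Shalom asked whether finiteness of the covolume can be moved from the hypothesis to the conclusion.

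\begin{question}[Greenberg-Shalom]\label{q:gs}
Must a discrete, Zariski-dense subgroup of $G$ with dense commensurator be an arithmetic lattice?
\end{question}

The answer is yes for finitely generated subgroups of $\SL(2,\mathbb R)$ by \cite{greenberg}, and of $\SL(2,\mathbb C)$ by \cite{llr,mj}. Koberda and Mj \cite{km} treated normal subgroups of rank one arithmetic lattices when the quotient surjects onto $\mathbb Z$. The case of arbitrary normal subgroups of lattices was then settled by Fisher, Mj and van Limbeek. Our purpose is to give a short proof of their theorem.

\begin{thm}[Fisher-Mj-van Limbeek \cite{FMvL}]\label{thm:main}
Let $\Gamma$ be an infinite normal subgroup of an irreducible lattice $\Lambda\subseteq G$. If the commensurator $\Delta$ of $\Gamma$ is dense in $G$, then $[\Lambda:\Gamma]<\infty$ and $\Gamma$ is an arithmetic lattice.
\end{thm}

The original proof (we refer throughout to the arXiv version of \cite{FMvL}) reduces to rank one by Margulis' normal subgroup theorem and shows that $\Lambda$ is arithmetic. It then finds an $S$-arithmetic group inside $\Delta$ by extending a lemma of Venkataramana, and computes a Schlichting completion of that group by strong approximation. Finally it controls a central extension of the completion, using the Casselman-Wigner vanishing theorem and further applications of the normal subgroup theorem.

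None of these tools is needed here. We prove that the index is finite, in all ranks and for uniform and nonuniform lattices at once, from the textbook facts listed in Section \ref{sec:background}. Theorem \ref{thm:margulis}, which is the case $\Gamma=\Lambda$ of Theorem \ref{thm:main}, is invoked only in the last sentence of the proof, to obtain arithmeticity. The main step is a criterion that does not involve algebraic groups:

\begin{thm}\label{thm:criterion}
Let $H$ be a compactly generated, second countable, locally compact group, $\Lambda\subseteq H$ a lattice, and $\Gamma$ a normal subgroup of $\Lambda$. Let $\calS$ be a family of subgroups of $H$ such that for every $\Sigma\in\calS$,
\begin{enumerate}[(1)]
\item $\Sigma\cap\Gamma$ has finite index in $\Sigma$, and
\item some finite index subgroup of $\Lambda$ normalizes $\Sigma$.
\end{enumerate}
If the members of $\calS$ generate a dense subgroup of $H$, then $[\Lambda:\Gamma]<\infty$.
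\end{thm}

The same argument gives finiteness of the index in positive characteristic (Theorem \ref{thm:char+}), where \cite{FMvL} requires $\Lambda$ to be uniform or arithmetic.

\subsection{Outline of proofs}\label{sec:outline}
In Section \ref{sec:comm} we show that $\Delta$ commensurates $\Lambda$. This is also the first step in \cite{FMvL}, but we argue by packing: for $\delta\in\Delta$ the double coset $\Lambda\delta\Lambda$ is uniformly discrete, so its image in the finite volume space $\Lambda\bs G$ is finite. It follows that the conjugates $\delta\Gamma\delta^{-1}$ satisfy conditions (1) and (2) above.

To prove Theorem \ref{thm:criterion}, we run a random walk on $\Gamma\bs H$. Let $d_n(x,y)$ be the total variation distance at time $n$ between the walks started at $x$ and at $y$ (Section \ref{sec:walk}). The key estimate is that $\sum_n d_n(x,\sigma x)<\infty$ for $\sigma\in\Sigma\in\calS$ (Section \ref{sec:sum}). The reason is that the $d_n$-diameter of $\Sigma x$ is a function of $x$ on a finite cover of $\Lambda\bs H$. Its integral is finite and decreases with $n$, and the decrease bounds the function itself, so the sum telescopes.

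Density extends summability to all pairs of points (Section \ref{sec:dense}). Then a single compact subset of $\Gamma\bs H$ carries most of the mass of the walk at all large times, wherever the walk starts, and this is impossible if $\Lambda/\Gamma$ is infinite. Theorem \ref{thm:main} is deduced in Section \ref{sec:end}, and Section \ref{sec:char+} describes the one change needed in positive characteristic.

\subsection{Motivations and connections}\label{sec:connect}

\subsubsection{Normal and commensurated subgroups}
Suppose a group $\Delta\supseteq\Lambda$ commensurates a lattice $\Lambda$, and $M$ is normal in $\Delta$. Then $M\cap\Lambda$ is normal in $\Lambda$ and commensurated by $\Delta$. So Theorem \ref{thm:criterion} is close to the normal subgroup theorem for commensurators of Creutz and Shalom \cite{cs}. Their proof follows Margulis in establishing amenability and property (T) of a quotient separately, whereas the argument below has no such division. When $H=\Lambda$ is discrete and $\Gamma$ is trivial, Theorem \ref{thm:criterion} amounts to Dietzmann's lemma that a finite, conjugation-invariant set of torsion elements generates a finite group \cite[14.5.7]{robinson}.

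Question \ref{q:gs} is motivated in part by the Margulis-Zimmer conjecture on commensurated subgroups of higher rank lattices; see \cite{FMvL} for the connection and \cite{svw} for recent progress on nonuniform lattices. Our method depends on having a lattice that normalizes $\Gamma$, and it does not address the general question.

\subsubsection{Harmonic functions on covers}
Lyons and Sullivan \cite{ls} showed that bounded harmonic functions on a regular cover of a recurrent manifold are invariant under central deck transformations. Lin and Zaidenberg \cite{lz} extended this to deck transformations with finite conjugacy class. Lemma \ref{lem:sum} can be viewed as a quantitative counterpart, in which finite order and finite volume yield a summable rate. Its proof uses Doeblin's device of subtracting a common piece from a transition kernel, and the telescoping sum plays the role of Kac's formula for mean return times; see \cite{mt} for both.

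\section{Proofs}\label{sec:proofs}

\subsection{Background on algebraic groups}\label{sec:background}
Let $\pr_i:G\to G_i$ be the projection, and let $G_i^+\subseteq G_i$ be the subgroup generated by the $k_i$-points of the unipotent radicals of parabolic $k_i$-subgroups. We use the following standard facts.
\begin{enumerate}[(A)]
\item The group $G_i$ is compactly generated and Zariski dense in $\G_i$, and $G_i^+$ is open and of finite index in $G_i$ (\cite[Section I.2.3]{margulis}, \cite[18.3]{borel}).
\item Every noncentral normal subgroup of $G_i$ contains $G_i^+$ (Tits \cite{tits}, see also \cite[I.1.5.6]{margulis}).
\item The restriction of $\pr_i$ to an irreducible lattice of $G$ has finite kernel (\cite[Section II.6]{margulis}).
\end{enumerate}

In this subsection and the next, $\Gamma$, $\Lambda$ and $\Delta$ are as in Theorem \ref{thm:main}. Note that $\pr_i(\Gamma)$ is Zariski dense in $\G_i$. Indeed, it is infinite by (C), so the identity component of its Zariski closure is a nontrivial connected $k_i$-subgroup. Commensurable groups give the same identity component, so this subgroup is normalized by $\pr_i(\Delta)$, which is dense in $G_i$. It is therefore normal in $\G_i$, and hence equal to $\G_i$.

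\subsection{Commensuration of $\Lambda$}\label{sec:comm}
For $g\in G$ write $\iota(g):=[\Gamma:\Gamma\cap g^{-1}\Gamma g]$. Then $\iota(gh)\le\iota(g)\iota(h)$. Moreover $\iota$ is finite on $\Delta$ and equals $1$ on $\Lambda$. The next lemma adapts the usual proof that a discrete Zariski-dense subgroup has discrete normalizer.

\begin{lemma}\label{lem:isolated}
For every $m\ge1$ there is a neighborhood $V$ of $e$ in $G$ such that $e$ is the only element $h\in V$ with $\iota(h)\le m$.
\end{lemma}

\begin{proof}
Set $r:=m!$. The map $x\mapsto x^r$ on $\G_i$ is dominant, because it is surjective on each maximal torus and the union of the maximal tori is Zariski dense. Hence the set $R:=\{\gamma^r:\gamma\in\Gamma\}$ has Zariski-dense projection to every factor, and its centralizer is the finite group $Z(G)$. As the Zariski topology is Noetherian, some finite subset $S\subseteq R$ already has centralizer $Z(G)$.

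Since $\Gamma$ is discrete, we can choose $V$ so small that $V\cap Z(G)=\{e\}$ and such that, for $h\in V$ and $s\in S$, the relation $hsh^{-1}\in\Gamma$ implies $hsh^{-1}=s$. Suppose $h\in V$ and $\iota(h)\le m$. A subgroup of $\Gamma$ of index at most $m$ contains $R$, so $hSh^{-1}\subseteq\Gamma$. Thus $h$ centralizes $S$, and $h=e$.
\end{proof}

\begin{prop}\label{prop:comm}
The group $\Delta$ commensurates $\Lambda$.
\end{prop}

\begin{proof}
Let $\delta\in\Delta$ and $D:=\Lambda\delta\Lambda$. On $D^{-1}D$ the function $\iota$ is at most $m:=\iota(\delta^{-1})\iota(\delta)$. Take $V$ from Lemma \ref{lem:isolated} and an open set $O\ni e$ with $OO^{-1}\subseteq V$. Then $D^{-1}D\cap OO^{-1}=\{e\}$, so the sets $gO$ with $g\in D$ are pairwise disjoint. As $D$ is left $\Lambda$-invariant, the map
\[
(\Lambda\bs D)\times O\to\Lambda\bs G,\qquad(\Lambda g,u)\mapsto\Lambda gu
\]
is injective. Therefore
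\[
[\Lambda:\Lambda\cap\delta^{-1}\Lambda\delta]=|\Lambda\bs D|\le\frac{\vol(\Lambda\bs G)}{\vol(O)}<\infty .
\]
The same holds for $\delta^{-1}$, so $\delta$ commensurates $\Lambda$.
\end{proof}

\subsection{A random walk on $\Gamma\bs H$}\label{sec:walk}
From here through Section \ref{sec:dense}, we work in the setting of Theorem \ref{thm:criterion}. Fix a Haar measure on the unimodular group $H$. Fix also a continuous, compactly supported probability density $p$ on $H$ that is positive on a symmetric generating set containing $e$. Let $K$ be the support of $p$ and let $p_n$ be its $n$-th convolution power. Then $p_n$ is continuous and supported in $K^n$. The open sets $\{p_n>0\}=\{p>0\}^n$ increase to $H$, so every compact set lies in one of them.

For a bounded Borel function $f$ on $H$, put $Pf(x):=\int f(xg)p(g)\,dg$, so that
\[
P^nf(x)=\int_H p_n(x^{-1}y)f(y)\,dy\qquad(n\ge1).
\]
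The function $P^nf$ is continuous, and $P$ commutes with left translations. Let $\calF$ be the set of left $\Gamma$-invariant Borel functions $H\to[0,1]$, and define
\[
d_n(x,y):=\sup_{f\in\calF}|P^nf(x)-P^nf(y)|\qquad(n\ge1).
\]
This is a lower semicontinuous pseudometric on $H$, bounded by $1$. Since $\Lambda$ normalizes $\Gamma$, left translation by $\Lambda$ preserves $\calF$, and hence
\begin{equation}\label{eq:inv}
d_n(\lambda x,\lambda y)=d_n(x,y)\qquad(\lambda\in\Lambda).
\end{equation}

\subsection{Summability along $\Sigma$-orbits}\label{sec:sum}
The goal of this subsection is the key estimate:

\begin{lemma}\label{lem:sum}
Let $\Sigma\in\calS$, and set $a_n(x):=\sup_{\sigma,\tau\in\Sigma}d_n(\sigma x,\tau x)$. Then $\sum_n\sup_{x\in C}a_n(x)<\infty$ for every nonempty compact set $C\subseteq H$.
\end{lemma}

\begin{proof}
Let $\Psi_n$ be the set of functions
\[
\psi(y)=P^nf(\sigma y)-P^nf(\tau y)\qquad(f\in\calF,\ \sigma,\tau\in\Sigma).
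\]
Then $a_n=\sup_{\psi\in\Psi_n}|\psi|$ and $\Psi_{n+\ell}=P^\ell\Psi_n$. In particular $a_n$ is lower semicontinuous, and $a_{n+\ell}\le P^\ell a_n$. With $B:=CK$, this gives $a_{n+1}(x)\le\|p\|_\infty\int_Ba_n$ for $x\in C$. So it suffices to prove that $\sum_n\int_Ba_n<\infty$.

We first use condition (1) to improve the inequality $a_{n+\ell}\le P^\ell a_n$ on $B$. Choose a finite index normal subgroup $\Sigma_0$ of $\Sigma$ contained in $\Gamma$, and a set $T\ni e$ of representatives for $\Sigma/\Sigma_0$. For $\sigma,\tau\in\Sigma$, the sets $\sigma T$ and $\tau T$ are again sets of representatives. Since $P^nf$ is left $\Sigma_0$-invariant for $f\in\calF$, we get
\begin{equation}\label{eq:cancel}
\sum_{t\in T}\psi(ty)=0\qquad(\psi\in\Psi_n,\ y\in H).
\end{equation}
Choose $\ell\ge1$ and $c>0$ with $p_\ell\ge c|T|$ on the compact set $B^{-1}TB$. These choices do not depend on $n$. Then the kernel
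\[
q(x,y):=p_\ell(x^{-1}y)-c\sum_{t\in T}1_{tB}(y)
\]
is nonnegative for $x\in B$ and $y\in H$. By \eqref{eq:cancel}, the subtracted term integrates to zero against any $\psi\in\Psi_n$. So for $x\in B$,
\[
|P^\ell\psi(x)|=\Big|\int q(x,y)\psi(y)\,dy\Big|\le\int q(x,y)a_n(y)\,dy\le P^\ell a_n(x)-c\int_Ba_n .
\]
Taking the supremum over $\psi$, we obtain
\begin{equation}\label{eq:gain}
P^\ell a_n-a_{n+\ell}\ \ge\ c\int_Ba_n\qquad\text{on }B.
\end{equation}

Now we use condition (2). Let $\Lambda_0\subseteq\Lambda$ be a finite index subgroup that normalizes $\Sigma$. By \eqref{eq:inv}, $a_n$ is left $\Lambda_0$-invariant, so it is a function on the finite volume space $Y:=\Lambda_0\bs H$. Put $J_n:=\int_Ya_n$. The measure on $Y$ is invariant under right translations, so $\int_YP^\ell a_n=J_n$. The left side of \eqref{eq:gain} is nonnegative on all of $Y$. The image of $B$ in $Y$ has volume $v>0$, because $B$ has nonempty interior. Integrating over $Y$ gives
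\[
cv\int_Ba_n\le J_n-J_{n+\ell}.
\]
The right side telescopes, so $cv\sum_n\int_Ba_n\le J_1+\dots+J_\ell\le\ell\vol(Y)<\infty$.
\end{proof}

\subsection{From density to finite index}\label{sec:dense}
Let $N$ be the dense subgroup of $H$ generated by the members of $\calS$. Then
\begin{equation}\label{eq:N}
\sum_n\sup_{x\in C}d_n(x,hx)<\infty\qquad\text{for all $h\in N$ and all compact $C\subseteq H$.}
\end{equation}
Indeed, this holds for $h\in\Sigma\in\calS$ by Lemma \ref{lem:sum}. It passes to products, because $d_n(x,hh'x)\le d_n(x,h'x)+d_n(h'x,hh'x)$ and $h'C$ is compact.

\begin{prop}\label{prop:all}
For every compact set $C\subseteq H$, we have $\sum_n\sup_{x\in C}d_n(e,x)<\infty$.
\end{prop}

\begin{proof}
Consider
\[
U:=\Big\{u\in H:\int_H|p(u^{-1}y)-p(y)|\,dy<\tfrac12\Big\}.
\]
This is an open neighborhood of $e$, contained in the compact set $KK^{-1}$. Enlarge $C$ so that it contains $UK$, and put $\omega_n:=\sup_{x\in C}d_n(e,x)$. For $u\in U$ and $f\in\calF$,
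\[
P^{n+1}f(u)-P^{n+1}f(e)=\int\big(p(u^{-1}y)-p(y)\big)\big(P^nf(y)-P^nf(e)\big)\,dy ,
\]
and the integrand vanishes outside $uK\cup K\subseteq C$. Hence $d_{n+1}(e,u)\le\omega_n/2$.

Since $N$ is dense, we have $H=NU$, so $C\subseteq EU$ for some finite set $E\subseteq N$. By \eqref{eq:N}, the numbers $\varepsilon_n:=\max_{h\in E}\sup_{u\in U}d_n(u,hu)$ are summable. Writing $x\in C$ as $hu$ with $h\in E$ and $u\in U$, we find
\[
d_{n+1}(e,x)\le d_{n+1}(e,u)+d_{n+1}(u,hu)\le\tfrac12\omega_n+\varepsilon_{n+1}.
\]
Thus $\omega_{n+1}\le\frac12\omega_n+\varepsilon_{n+1}$, and so $\sum_n\omega_n\le2+2\sum_n\varepsilon_n<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
For $f\in\calF$ we have
\[
|P^{n+1}f(e)-P^nf(e)|\le\int p(y)\,|P^nf(y)-P^nf(e)|\,dy\le\sup_{y\in K}d_n(e,y).
\]
By Proposition \ref{prop:all}, there is $m$ such that the sum of the right side over $n\ge m$ is less than $1/3$. Let $f\in\calF$ be the indicator function of $A:=\Gamma K^m$. Then $P^mf(e)=1$, so $P^nf(e)>2/3$ for all $n\ge m$.

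Let $\lambda\in\Lambda$. By Proposition \ref{prop:all} again, $d_n(e,\lambda)<1/3$ for some $n\ge m$, and then $P^nf(\lambda)>1/3$. So the probability measure $p_n(g)\,dg$ gives mass more than $2/3$ to $A$, and mass more than $1/3$ to $\lambda^{-1}A$. These two sets must meet, which means that $\lambda\in AA^{-1}=\Gamma K^mK^{-m}\Gamma$. As $\Gamma$ is normal in $\Lambda$, we conclude that the finite set $\Lambda\cap K^mK^{-m}$ surjects onto $\Lambda/\Gamma$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}\label{sec:end}
Let $\calS:=\{\delta\Gamma\delta^{-1}:\delta\in\Delta\}$, let $N$ be the group generated by its members, and let $H:=\overline N$. The closed subgroup $H$ is normalized by the dense subgroup $\Delta$, so it is normal in $G$. Therefore the normal subgroup $H\cap G_i$ of $G_i$ contains all commutators $[\gamma,g]=[\pr_i(\gamma),g]$ with $\gamma\in\Gamma$ and $g\in G_i$. These are not all central, since $\pr_i(\Gamma)$ and $G_i$ are Zariski dense in $\G_i$, which is not abelian modulo its center. By (B), $H$ contains every $G_i^+$. By (A), $H$ is open and of finite index in $G$, and so it is compactly generated.

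Now $\Lambda\cap H$ is a lattice in $H$ that contains $\Gamma$ and has finite index in $\Lambda$. Each $\delta\Gamma\delta^{-1}\in\calS$ is commensurable with $\Gamma$. It is normalized by $\Lambda\cap H\cap\delta\Lambda\delta^{-1}$, which has finite index in $\Lambda\cap H$ by Proposition \ref{prop:comm}. Theorem \ref{thm:criterion}, applied to the lattice $\Lambda\cap H$, shows that $[\Lambda:\Gamma]<\infty$. Thus $\Gamma$ is an irreducible lattice with dense commensurator, and it is arithmetic by Theorem \ref{thm:margulis}. \qed

\begin{rem}\label{rem:compact}
Compact factors may be allowed in Theorem \ref{thm:main}, with irreducibility and arithmeticity understood modulo these factors as usual. The projection to the product of the noncompact factors has finite kernel on $\Lambda$ and preserves all the hypotheses, so the conclusion pulls back.
\end{rem}

\section{Positive characteristic}\label{sec:char+}

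The proof used no finite generation of $\Lambda$, which is the obstacle to treating all nonuniform lattices in \cite[Section 3]{FMvL}. We obtain the following statement, in which we make no claim about arithmeticity.

\begin{thm}\label{thm:char+}
Let $G=\prod_iG_i$ be as in Section \ref{sec:mainthm}, except that the local fields $k_i$ may have any characteristic. Let $\Lambda\subseteq G$ be any lattice. If a normal subgroup $\Gamma$ of $\Lambda$ has dense commensurator and infinite projection to every $G_i$, then $[\Lambda:\Gamma]<\infty$.
\end{thm}

\begin{proof}
The hypothesis on projections replaces (C). Facts (A) and (B) remain true, except that in positive characteristic $G_i^+$ is in general only closed and cocompact \cite[I.2.3.1]{margulis}. So Proposition \ref{prop:comm} holds with the same proof. With $\calS$ and $N$ as in Section \ref{sec:end}, the group $\overline N$ is again normal in $G$ and contains every $G_i^+$.

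Choose a compact open subgroup in each nonarchimedean factor, and let $W$ be their product. Then $H:=\overline NW$ is an open cocompact subgroup of $G$, so it has finite index. We run Sections \ref{sec:walk}--\ref{sec:dense} for $H$, $\Lambda\cap H$ and $\calS$, after averaging $p$ over $W$ to make it left $W$-invariant. Density of $N$ was used there only for the equality $H=NU$ in the proof of Proposition \ref{prop:all}. This equality still holds: the open set $U$ now contains $W$, so $H=\overline NW\subseteq\overline NU=NU$. Hence $\Gamma$ has finite index in $\Lambda\cap H$, and so in $\Lambda$.
\end{proof}

\end{document}
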